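\documentclass[a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Classification of strongly exceptional sequences]{The classification of strongly exceptional sequences of invertible sheaves on rational surfaces}
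\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the full strongly exceptional sequences of invertible sheaves on all smooth complete rational surfaces, in every characteristic. Hille and Perling showed that on toric surfaces such sequences arise by augmentation, and conjectured the same in general. Elagin, Xu and Zhang found counterexamples by computer. We determine all counterexamples. They are described by two explicit configurations of effective roots, and they live on blow-ups of weak del Pezzo surfaces of degree two. We also show that the conjecture is true up to spherical twists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A full strongly exceptional sequence on a smooth projective variety $X$ identifies $D^b(X)$ with the derived category of a finite-dimensional algebra \cite{Bo}. The most explicit sequences consist of invertible sheaves. A surface which carries such a sequence is rational \cite{BS}, and the subject of this paper is the problem of finding all of them.

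The method for doing so is due to Hille and Perling \cite{HP}. They encode a full exceptional sequence $\cO(D_1), \dots, \cO(D_n)$ on a rational surface in its \emph{toric system}
\[
A_i = D_{i+1} - D_i \quad (1 \leq i < n), \qquad A_n = D_1 - K_X - D_n.
\]
If a point is blown up, with exceptional curve $E$, one obtains a new toric system by inserting $E$ between two cyclically adjacent members and subtracting it from both. This is called an \emph{augmentation}. A \emph{standard augmentation} is the result of successive augmentations of an exceptional toric system on $\PP^2$ or on a Hirzebruch surface. The classification theorem \cite[Theorem 8.1]{HP} says that on a toric surface every strongly exceptional toric system becomes a standard augmentation after a normalization which permutes mutually orthogonal sheaves. Hille and Perling conjectured that this holds on every rational surface. We use the precise formulation of Elagin, Xu and Zhang \cite{EXZ1, EXZ2}.

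\begin{definition*}
A \emph{shift} of a toric system is a cyclic renumbering. A \emph{transposition} applies the reflection in a member of square $-2$. A toric system is a \emph{weak augmentation} if it can be obtained from a toric system on $\PP^2$ or on a Hirzebruch surface by augmentations, shifts and transpositions. It is a \emph{strong augmentation} if this can be done through strongly exceptional toric systems only.
\end{definition*}

The conjecture then states that every strongly exceptional toric system is a strong augmentation. Beyond the toric case, it was proved for del Pezzo surfaces by Elagin and Lunts \cite{EL}, for cyclic strongly exceptional sequences in \cite{EXZ2}, and, with computer assistance, for weak del Pezzo surfaces of degree at least $3$ in \cite{EXZ1}. In general it is false: a computer search in \cite{EXZ1, EXZ2} produced counterexamples on weak del Pezzo surfaces of degree $2$. This left open how many further counterexamples appear when the Picard number grows or when $-K_X$ is not nef.

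We give the complete list. Let $\Lambda_6$ be the Picard lattice of the del Pezzo surface of degree $6$, and let $\lambda_j$, $j \in \Z/6$, be its six lines in cyclic order. The conic class $F_k = \lambda_{k+1} + \lambda_{k+2}$ depends only on $k$ modulo $3$. The class $F_j + \lambda_j$ depends only on the parity of $j$, and we call it $H_+$ for odd $j$ and $H_-$ for even $j$. Consider an identification of lattices
\[
\pic(X) = \Lambda_6 \oplus \Z e_1 \oplus \dots \oplus \Z e_t, \qquad e_i^2 = -1, \qquad K_X = -H_+ - H_- + e_1 + \dots + e_t,
\]
where the sum is orthogonal. It need not come from a morphism.

\begin{definition*}
A strongly exceptional sequence of invertible sheaves is \emph{sporadic} if, after tensoring with an invertible sheaf and possibly dualizing, there is such an identification with $t \geq 4$ for which the classes of its members are
\[
0;\quad e_1, \dots, e_t;\quad F_1, F_2, F_3;\quad H_+, H_-,
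\]
and for which all classes in one of the following two lists are effective:
\begin{gather}
e_1 + e_2 - F_1,\quad e_3 + e_4 - F_1,\quad e_1 + e_3 - F_2,\quad e_2 + e_4 - F_2,\quad e_1 + e_4 - F_3; \tag{square}\\
e_1 + e_4 - F_1,\quad e_2 + e_4 - F_2,\quad e_3 + e_4 - F_3,\quad e_1 - \lambda_1,\quad e_2 - \lambda_5,\quad e_3 - \lambda_3. \tag{star}
\end{gather}
\end{definition*}

\begin{theorem*}[\ref{classification}]
Let $X$ be a smooth complete rational surface. A full strongly exceptional sequence of invertible sheaves on $X$ either is sporadic, or its toric system is a strong augmentation. The toric system of a sporadic sequence is not even a weak augmentation.
\end{theorem*}

The geometry behind the sporadic sequences is as follows.

\begin{theorem*}[\ref{sporadicstructure}]
A sporadic sequence with $t = 4$ lives on a weak del Pezzo surface of degree $2$. The sporadic sequences with $t > 4$ are obtained from these by blowing up $t - 4$ distinct points outside the base loci of the members and adjoining the exceptional curves. Both the square and the star occur for every $t \geq 4$ in every characteristic.
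\end{theorem*}

So there are counterexamples for every Picard number $\geq 8$, but all of them come from degree $2$. The conjecture holds on every rational surface with $K_X^2 \geq 3$, and on every rational surface with fewer than five $(-2)$-curves (Corollary \ref{holds}). It holds without exception if we pass to the endomorphism algebra:

\begin{theorem*}[\ref{twisttheorem}]
Every full strongly exceptional sequence of invertible sheaves on a rational surface is mapped by a product of spherical twists along $(-2)$-curves to a sequence of invertible sheaves whose toric system, after reordering, is a standard augmentation.
\end{theorem*}

The idea of repairing a sequence by a spherical twist is due to Hochenegger \cite{Ho}. He applied it to an example from \cite{HI}, and conjectured an analogous statement for arbitrary exceptional sequences on toric surfaces. Sequences which are not strongly exceptional are not treated here.

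The proofs use no computer. As in \cite{EXZ1}, we look for a $(-1)$-curve among the differences $D_j - D_i$. The difficulty is that an arbitrary rational surface has no manageable list of negative curves. We replace such a list by the following observation (Lemma \ref{thin}): a curve which is negative on an effective difference $D_j - D_i$ takes only two consecutive values on \emph{all} of $D_1, \dots, D_n$. This leaves so few classes that the problem reduces to one about graphs with three colours. On the way we find the exact degrees in which reordering alone may fail to produce a $(-1)$-curve on a surface of Picard number $\geq 3$. They are $K_X^2 = 2, 3, 4$ (Theorem \ref{primitive} and Example \ref{sharp}).

\medskip

{\bf Overview.} Section \ref{systems} treats blow-downs of toric systems and the case $A_n^2 \geq -2$. Section \ref{thinsection} contains the observation just mentioned. In section \ref{forms} we introduce coordinates for the case $A_n^2 \leq -2$. The main results are in section \ref{results}. They are proved there, except for Theorem \ref{primitive}, whose proof occupies section \ref{proofsection}.

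\medskip

{\bf Notation and general conventions.} Throughout, $X$ is a smooth complete rational surface over an algebraically closed field, $K = K_X$, and $n = \rk \pic(X) + 2 = 12 - K^2$. Curves are irreducible and reduced. We put $\deg D = -K . D$, and write $D \geq D'$ if the class $D - D'$ is effective or zero. A class $Z$ has \emph{genus zero} if $Z^2 + K . Z = -2$. A \emph{root} is a class $\alpha$ with $\alpha^2 = -2$ and $K . \alpha = 0$; equivalently, both $\alpha$ and $-\alpha$ have genus zero. Its reflection is $s_\alpha(D) = D + (D . \alpha) \alpha$. We write $[t] = \{1, \dots, t\}$ and $e_J = \sum_{j \in J} e_j$.

\section{Toric systems and augmentations}\label{systems}

It is convenient to forget the order of a sequence, and not to assume that it is full.

\begin{definition}
A \emph{strong set} is a set $\cL \subset \pic(X)$ of $n$ elements such that $h^i(B' - B) = 0$ for all $B, B' \in \cL$ and all $i > 0$. A \emph{step} of $\cL$ is a difference $B' - B$ of degree one.
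\end{definition}

For $B \neq B'$ in $\cL$, one of the classes $\pm(B' - B)$ is not effective and therefore has no cohomology. Riemann--Roch gives
\begin{equation}\label{numerics}
(B' - B)^2 = \vert \deg(B' - B) \vert - 2, \qquad h^0(B' - B) = \max\{\deg(B' - B), 0\}.
\end{equation}
In particular, a step $R$ has $R^2 = -1$ and $h^0(R) = 1$, and two elements of the same degree never differ by a nonzero effective divisor. Serre duality gives
\begin{equation}\label{adjoint}
h^0(K + B' - B) = 0 \quad \text{for all } B, B' \in \cL.
\end{equation}

The strongly exceptional sequences of $n$ invertible sheaves are precisely the enumerations $D_1, \dots, D_n$ of strong sets by non-decreasing degree. We call their toric systems $\cA = A_1, \dots, A_n$ \emph{strong}. A \emph{reordering} is a change of this enumeration, that is, a product of transpositions in members $A_i$ with $i < n$. Every step is a member of some reordering. Translating $\cL$ does not change $\cA$, and replacing $\cL$ by $-\cL$ gives $A_{n-1}, \dots, A_1, A_n$. All our statements are invariant under these two operations.

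We use the following facts from \cite[Proposition 2.7, its proof, and Theorem 3.5]{HP}. Cyclically adjacent members of a toric system have product $1$, other pairs of members are orthogonal, and $A_1, \dots, A_{n-2}$ is a basis of $\pic(X)$. There are a smooth complete toric surface $Y(\cA)$ and an isometry $\pic(X) \cong \pic(Y(\cA))$ which takes the $A_i$ to the invariant prime divisors. We put $a_i = A_i^2 = \deg A_i - 2$. For a strong system, $a_i \geq -2$ for $i < n$, and
\begin{equation}\label{last}
a_n = 10 - n - \deg(D_n - D_1).
\end{equation}

\begin{lemma}\label{blowdown}
Let $\cA$ be strong, $n \geq 5$, and let $A_i = E$ be a $(-1)$-curve, with contraction $b: X \to X'$. Then $\cA$ is the augmentation of a strong toric system $\cA'$ on $X'$, and every reordering of $\cA'$ is induced by a reordering of $\cA$.
\end{lemma}

\begin{proof}
Omit $A_i$ and add $E$ to its two neighbours. The result is the toric system $\cA'$ of the classes $b_* D_j$, $j \neq i$. The numbers $D_j . E$, $j \neq i$, differ by at most one. So a difference of two of these $D_j$ has the form $b^* M + \epsilon E$ with $\vert \epsilon \vert \leq 1$. Its derived direct image is $\cO(M)$, or the tensor product of $\cO(M)$ with the ideal of a point. Hence $M$ has no higher cohomology, and $\cA'$ is strong.

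A member of $\cA'$ of square $-2$, other than the last, cannot come from a neighbour of $E$, because that neighbour would have square $-3$. So it is a member of $\cA$ orthogonal to $E$, and its transposition commutes with the augmentation.
\end{proof}

\begin{lemma}\label{blowup}
Let $\cL \ni 0$ be a strong set. Blow up distinct points which lie in the base locus of no element of $\cL$. Then the pullback of $\cL$, together with the exceptional curves $e_j$, is a strong set.
\end{lemma}

\begin{proof}
For $B \in \cL$, the class $B - e_j$ has no higher cohomology by the choice of the points, and $e_j - B$ has the same cohomology as $-B$. For $j \neq k$, the class $e_j - e_k$ has no cohomology.
\end{proof}

The first half of the next proof is an observation from \cite{EXZ1}, where the lemma is proved for weak del Pezzo surfaces.

\begin{lemma}\label{firstkind}
Let $\cA$ be strong, $n \geq 5$, and let $E$ be any $(-1)$-curve on $X$. If $a_n \geq -1$, then $E$ is a member of a reordering of $\cA$. If $a_n = -2$, then $E$ becomes a member after reorderings and at most one shift, all of which preserve strongness.
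\end{lemma}

\begin{proof}
As all $a_i \geq -2$, the anticanonical class of $Y(\cA)$ is nef, and so $K^2 \geq 3$ by \cite[Table 1]{HP}. Extend the $D_i$ to all $i \in \Z$ by $D_{i+n} = D_i - K$, and let $\cH$ be the set of these classes. Their degrees are non-decreasing, and transpositions permute the elements of equal degree periodically. Sort the elements of each degree by their product with $E$. This gives a toric system $B_1, \dots, B_n$ with $B_i^2 = a_i$, such that $E . B_i \geq 0$ whenever $a_i = -2$.

On its toric surface we have $\chi(E) = 1$, and $h^2(E) = 0$ because $\deg(K - E) < 0$. So $E$ is a non-negative combination of the $B_i$. Some $B_i$ then has $E . B_i < 0$, which forces $B_i^2 < 0$ and thus $B_i^2 = -1$. Now $E - B_i$ is orthogonal to $K$ and has non-negative square. By the Hodge index theorem, $E = B_i$.

Hence $E = D' - D$ with $D, D' \in \cH$, and we may assume
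\[
\deg D_1 \leq \deg D < \deg D' \leq \deg D_1 + K^2.
\]
Elements of $\cH$ whose degree lies strictly between the two bounds belong to $\cL$. If $D, D' \in \cL$, then $E$ is a step and we are done. Suppose not. If $a_n \geq -1$, then $D$ is an element of $\cL$ of maximal degree and $D' + K$ is one of minimal degree, so $E = A_n$ after reordering.

If $a_n = -2$, then after changing sign and reordering we have $D = D_n + K$ and $D' \in \cL \setminus \{D_n\}$. It suffices to show that the shifted set $\{D, D_1, \dots, D_{n-1}\}$ is strong. Let $i < n$. By Serre duality, $D - D_i$ has no cohomology. So $(D_i - D)^2 = x - 1$, where $x = \deg(D_i - D') \geq -1$. For $D_i \neq D'$ we obtain
\[
2 E . (D_i - D') = (D_i - D)^2 - (D_i - D')^2 + 1 = x - \vert x \vert + 2 \geq 0.
\]
Thus $E . (D_i - D) \geq -1$ for all $i < n$. The sequence $0 \to \cO(D_i - D') \to \cO(D_i - D) \to \cO_E(D_i - D) \to 0$ shows that $D_i - D$ has no higher cohomology.
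\end{proof}

\section{Thin divisors and spherical twists}\label{thinsection}

Let $\cL$ be a strong set.

\begin{definition}
A class $Z$ is \emph{thin} if any two of its \emph{values} $Z . D$, $D \in \cL$, differ by at most one.
\end{definition}

\begin{lemma}\label{thin}
Let $B, B' \in \cL$ and let $Z$ be a nonzero effective divisor with $Z \leq B' - B$. Then $h^1(\cO_Z) = 0$; in particular, if $Z$ is a curve, it has genus zero. If $Z$ has genus zero, then
\[
Z . B - 1 \leq Z . D \leq Z . B' + 1 \quad \text{for all } D \in \cL.
\]
If moreover $Z . (B' - B) < 0$, then $Z$ is thin and $Z . (B' - B) = -1$.
\end{lemma}

\begin{proof}
Let $M = B' - D$ or $M = D - B$. As $h^1(M) = 0$, the group $H^1(\cO_Z(M))$ embeds into $H^2(M - Z)$, which is dual to $H^0(K + Z - M)$. We have $K + Z - M \leq K + D - B$ in the first case, and $K + Z - M \leq K + B' - D$ in the second. So $h^1(\cO_Z(M)) = 0$ by (\ref{adjoint}). Taking $M = 0$ gives the first claim. For $Z$ of genus zero we get $1 + Z . M = \chi(\cO_Z(M)) \geq 0$, which gives the two inequalities. The last claim follows from them.
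\end{proof}

If a step $R$ is not the class of a $(-1)$-curve, then some component $C \neq R$ of its effective representative is negative on $R$. By the lemma, $C$ is thin, has genus zero, and satisfies $C . R = -1$. We call such a curve a \emph{witness} for $R$.

\begin{lemma}\label{twist}
\begin{enumerate}[(i)]
\item Let $C$ be a thin $(-2)$-curve. Up to tensoring with an invertible sheaf, a spherical twist along $C$ maps $\cO(D)$ to $\cO(s_C(D))$ for all $D \in \cL$. In particular, $s_C(\cL)$ is strong.
\item Let $C_1, \dots, C_m$ be $(-2)$-curves which form a basis of a finite root system, all of whose roots are thin. Let $w$ be the longest element of its Weyl group. Then $w(\cL)$ is strong, and the classes $w(-C_i)$ are $(-2)$-curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the values of $C$ lie in $\{d, d + 1\}$. The twist in the spherical sheaf $\cO_C(d - 1)$ is an autoequivalence \cite{ST}. The complex $\operatorname{RHom}(\cO_C(d - 1), \cO(D))$ vanishes if $C . D = d$, and is one-dimensional in degree one if $C . D = d + 1$. Accordingly, the twist maps $\cO(D)$ to $\cO(D)$ or to $\cO(D + C)$, as in \cite{Ho}. Tensoring with $\cO(dC)$ gives (i).

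For (ii), note that $C_i$ is thin for $w'(\cL)$ for every $w'$ in the Weyl group, so (i) can be iterated. Finally, $-w$ permutes the simple roots.
\end{proof}

\section{Coordinates for strongly exceptional sequences}\label{forms}

In all lattices below, the $e_i$ have square $-1$ and are orthogonal to each other and to the remaining generators. All identifications are numerical; no class is assumed to be nef or irreducible.

We say that $\cL$ has type (R) if $\pic(X)$ has a basis $F, G, e_1, \dots, e_r$ with
\[
F^2 = 0, \qquad F . G = 1, \qquad G^2 = g, \qquad K = -2G + (g - 2) F + e_{[r]},
\]
such that $\cL = \cP \cup (G - \cP')$, where no degree in $\cP$ exceeds a degree in $G - \cP'$. Here $[r] = S \sqcup T$, and the \emph{half} $\cP$ is either
\[
\text{\emph{long}:} \quad \{0, F\} \cup \{e_i \mid i \in S\}, \qquad \text{or \emph{short}:} \quad \{0,\ e_i + e_j - F,\ e_i,\ e_j\} \text{ with } S = \{i, j\}.
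\]
The half $\cP'$ is formed in the same way from $T$. By (\ref{last}) we have $a_n = 4 - r - g$.

We say that $\cL$ has type (P) if there is a basis $H, e_1, \dots, e_t$ with $H^2 = 1$ and $K = -3H + e_{[t]}$ such that, for some partition $[t] = S \sqcup T$,
\[
\cL = \{0, H, 2H\} \cup \{e_i \mid i \in S\} \cup \{2H - e_j \mid j \in T\}.
\]

In the remaining types, $\pic(X) = \Lambda \oplus \bigoplus_{i=1}^t \Z e_i$, $K = K_\Lambda + e_{[t]}$ and $\cL = \{0, e_1, \dots, e_t\} \cup \cN$, as given in table \ref{types}. Here $\Lambda_8$ is the Picard lattice of $\PP^1 \times \PP^1$, with rulings $P, Q$. The lattice $\Lambda_6$ is as in the introduction, and $\Lambda_7 = \langle \lambda_1, \lambda_2, \lambda_3 \rangle$ is obtained from it by contracting $\lambda_5$. We have
\[
-K_{\Lambda_6} = F_1 + F_2 + F_3 = H_+ + H_-, \qquad -K_{\Lambda_7} = H_+ + F_1 + F_3.
\]
We keep calling the $\lambda_j$ \emph{lines}, and call $j$ modulo $3$ the \emph{colour} of $\lambda_j$. A line $\lambda$ of colour $k$ has $F_k . \lambda = 1$. For any other line, $F_k . \lambda = 0$ and $F_k - \lambda$ is a line. For $k \neq l$, the classes $F_k + F_l - H_\pm$ are lines as well. In each type of the table, all $e_i$ and all lines of $\Lambda$ are steps.

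\begin{table}[htbp]
\centering
\begin{tabular}{c|c|l|l|c|l}
type & $\Lambda$ & $\cN$ & degrees in $\cN$ & $a_n$ & $\Theta$ \\ \hline
(Q) & $\Lambda_8$ & $P + Q,\ 2P + Q,\ P + 2Q$ & $4, 6, 6$ & $-t$ & empty \\
(D) & $\Lambda_7$ & $H_+,\ H_+ + \lambda_2,\ H_+ + F_1,\ H_+ + F_3$ & $3, 4, 5, 5$ & $-t$ & $\lambda_1, \lambda_2, \lambda_3$ \\
(H1) & $\Lambda_6$ & $F_1,\ F_2,\ F_3,\ H_\pm$ & $2, 2, 2, 3, 3$ & $1 - t$ & $\lambda_j,\ F_1,\ F_2,\ F_3$ \\
(H2) & $\Lambda_6$ & $F_1,\ H_\pm,\ F_1 + F_2,\ F_1 + F_3$ & $2, 3, 3, 4, 4$ & $-t$ & $\lambda_j,\ F_1,\ F_2 - F_1,\ F_3 - F_1$ \\
(H3) & $\Lambda_6$ & $H_\pm,\ F_k + F_l \ (k \neq l)$ & $3, 3, 4, 4, 4$ & $-t$ & $\lambda_j$
\end{tabular}
\smallskip
\caption{Five types of strong sets. The last column is explained in Lemma \ref{thinlist}.}\label{types}
\end{table}

Each of these model sets satisfies the first equation of (\ref{numerics}) and so defines a toric system. Two toric systems with the same squares differ by an isometry preserving $K$. Hence \emph{the type of a strong set can be read off from its degrees}. In particular, (H1) and (H2) are the cases $g = 1$ and $g = 2$ of type (R) with $\cP$ long and $\cP'$ short. In (H2) we have $F = F_1$, and in (H1) each $F_k$ can serve as $F$.

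The next statement is essentially the classification of admissible sequences in \cite{EXZ1}. We include a short proof.

\begin{proposition}\label{normalforms}
Up to sign and translation, a strong set with $a_n \leq -2$ has one of the types {\rm (R), (P), (Q), (D), (H3)}.
\end{proposition}

\begin{proof}
Let $l_1, \dots, l_n = l_0$ be the primitive generators of the fan of $Y(\cA)$. Put $y_i = \det(l_0, l_i)$, $m_i = y_i - y_{i-1}$ and $d_i = \deg(D_i - D_1)$. Then $m_1 = 1$, and the relation $l_{i-1} + a_i l_i + l_{i+1} = 0$ gives
\[
m_i - m_{i+1} = (d_{i+1} - d_i)\, y_i \quad (1 \leq i < n).
\]
Let $k$ be the first positive index with $y_k \leq 0$, and put $u = y_{k-1}$ and $v = -m_k$. The sequence $m_1, \dots, m_k$ is non-increasing, and its proper partial sums are positive. If exactly $p$ of its terms equal $1$, then $m_{p+1} \equiv 1$ modulo $p$. This leaves three shapes, in which exponents denote repetition:
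\[
\begin{array}{c|l|c|l|l}
 & m_1, \dots, m_{k-1} & u & d_1, \dots, d_k & k - 1 + d_k \\ \hline
\text{(a)} & 1, 0^s \quad (s \geq 0) & 1 & 0,\ 1^s,\ v + 1 & s + v + 2\\
\text{(b)} & 1^p \quad (p \geq 2) & p & 0^p,\ (v + 1)/p & p + (v + 1)/p \\
\text{(c)} & 1^p, 1 - p \quad (2 \leq p \leq v + 1) & 1 & 0^p,\ 1,\ v + 2 - p & v + 3
\end{array}
\]
Applied to $-\cL$, this describes the other end of the sequence.

If $y_k = 0$, then $l_k = -l_0$ and so $u = v = 1$. The degrees $d_1, \dots, d_k$ are $0, 1^s, 2$ or $0, 0, 1, 1$. The other end consists of $D_n, \dots, D_{k+1}$, and we obtain type (R).

If $y_k < 0$, the other end consists of $D_n, \dots, D_k$. It has the same $v$, and $u' = -y_k$ in place of $u$. Both $u$ and $u'$ divide $v + 1 = u + u' + 1$, so up to order $(u, u')$ is $(1, 1)$, $(1, 2)$ or $(2, 3)$. If neither end has shape (a), the two entries from the last column add up to $10$ in each case. Then $n + d_n = 11$ and $a_n = -1$, which is excluded. So we may assume that the first end has shape (a). If the other end has shape (a), we get (P). If it has shape (b), then $p = 2$, $v = 3$, and we get (Q). If it has shape (c), then $v = 2$, and we get (D) for $p = 2$ and (H3) for $p = 3$.
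\end{proof}

\begin{lemma}\label{thinlist}
For the types in table \ref{types}, the thin classes of genus zero are the $e_i$, the classes $\theta - e_J$, and the roots $e_J - \theta$ with $\vert J \vert = \deg \theta$, where $\theta \in \Theta$ and $J \subset [t]$. For type {\rm (P)}, every thin class of genus zero has the form $e_i - e_J$ with $i \notin J$.
\end{lemma}

\begin{proof}
As $0 \in \cL$, a thin class has values in $\{0, 1\}$ up to sign. So it is $\pm(\theta - e_J)$, where $\theta \in \Lambda$ has values in $\{0, 1\}$ on $\cN$. The set $\cN$ spans $\Lambda \otimes \mathbb{Q}$ and satisfies one linear relation. In the order of the table, the coefficients of these relations are
\[
(3, -1, -1), \quad (2, 1, -1, -1), \quad (1, 1, 1, -1, -1), \quad (1, 1, 1, -1, -1), \quad (2, 2, -1, -1, -1).
\]
They admit $0, 3, 9, 9, 6$ nonzero vectors of values in $\{0, 1\}$, respectively, and these are realized by the classes in $\Theta$. For $\theta \in \Theta$, every $\theta - e_J$ has genus zero, so its negative has genus zero iff its degree is zero. For $\theta = 0$, only the $e_i$ have genus zero.

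In type (P), the values on $0, H, 2H$ show that a thin class is orthogonal to $H$. So it is $\sum c_i e_i$ with $\vert c_i \vert \leq 1$, and genus zero means $\sum c_i (c_i + 1) = 2$.
\end{proof}

In type (R) we put $\cV = \{e_i,\ F - e_i \mid i \in [r]\}$. These are all classes $R$ with $R^2 = K . R = -1$ and $F . R = 0$. Each of them is a step, and $\cV^\perp = \Z F$ if $r \geq 1$.

\begin{lemma}\label{ruled}
Let $\cL$ have type {\rm (R)} with $r \geq 1$.
\begin{enumerate}[(i)]
\item A curve $C$ with $F . C < 0$ is a thin $(-2)$-curve with $F . C = -1$.
\item Assume that $\cV$ contains no $(-1)$-curve. Then for every $R \in \cV$ there is a thin effective root $\alpha \leq R$ with $F . \alpha = R . \alpha = -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve $C$ is negative on $e_1$ or on $F - e_1$, so it is thin and has genus zero. Thus $R . C \geq -1$ for all $R \in \cV$. If $F . C = -2$, then $F$ is not a difference of elements of $\cL$, so both halves are short and $K^2 = 4$. Moreover $C - K \in \cV^\perp$, so $C = K + xF$. But then $C^2 + K . C = 8 - 6x \neq -2$. Hence $F . C = -1$ and $e_i . C \in \{0, -1\}$, that is, $-C = G + xF - e_J$. This class has genus zero, so $C$ is a root.

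(ii) We use induction on the product of $R$ with a fixed ample class. Let $C$ be a witness for $R$. As $C$ is thin, $F . C = -1 + (F - R) . C \leq 0$. If $F . C < 0$, we take $\alpha = C$.

Otherwise, let $R_1, \dots, R_s$ be the elements of $\cV \setminus \{F - R\}$ with $R_j . C = 1$. Then $C - R + \sum R_j \in \cV^\perp$, and the genus condition gives $C = R - \sum R_j$. Since $C \neq R$, we have $s \geq 1$, and $\beta = R - R_1$ is an effective root. By induction there is a root $\alpha_1$ as required for $R_1$. It is thin, so $R . \alpha_1 \in \{0, -1\}$. If $R . \alpha_1 = -1$, we take $\alpha = \alpha_1$. If $R . \alpha_1 = 0$, then $\beta . \alpha_1 = 1$. So $\alpha = \alpha_1 + \beta$ is an effective root with $\alpha \leq R$ and $F . \alpha = R . \alpha = -1$. It is thin by Lemma \ref{thin}.
\end{proof}

\section{Strongly exceptional sequences on rational surfaces}\label{results}

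We call a strong set \emph{sporadic} if its sequences are sporadic. So, up to sign and translation, it has type (H1) with $t \geq 4$, and the roots of the square or of the star are effective. The squares of its toric system are
\begin{equation}\label{sporadicsquares}
-1,\ \underbrace{-2, \dots, -2}_{t - 1},\ -1,\ -2,\ -2,\ -1,\ -2,\ 1 - t.
\end{equation}

\begin{definition}
A strong set with $n \geq 5$ is \emph{primitive} if no reordering of its toric system has a $(-1)$-curve as a member.
\end{definition}

\begin{theorem}\label{primitive}
Let $\cL$ be primitive. Then either $a_n = -2$ and $K^2 \in \{3, 4\}$, or $\cL$ is sporadic with $t = 4$, in which case $a_n = -3$ and $K^2 = 2$.
\end{theorem}

We postpone the proof to section \ref{proofsection} and draw the consequences first.

\begin{lemma}\label{reducible}
Let $\cL$ be sporadic, let $\alpha$ be a root of its square or star, and let $R$ be a step with $R . \alpha = -1$. Then $R - \alpha$ is effective. Consequently, no step other than $e_5, \dots, e_t$ is a $(-1)$-curve.
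\end{lemma}

\begin{proof}
For some $i$ the class $e_i - \alpha$ is a step. So $h^2(R - \alpha) = h^0(K + \alpha - R) \leq h^0(K + e_i) = 0$ by (\ref{adjoint}). As $\chi(R - \alpha) = 1$, the first claim follows. The unique effective representative of $R$ is then not a curve.

The steps are the $e_i$, the lines, and the $F_k - e_i$. It remains to find a root $\alpha$ for each step other than $e_5, \dots, e_t$. For $e_i$ with $i \leq 4$, take any listed root involving $e_i$. For a line of colour $k$, take one involving $F_k$. For $F_k - e_i$, the square contains a root which involves $F_l$ for some $l \in \{1, 2\} \setminus \{k\}$ and does not involve $e_i$. In the star, take the root $e_k - \lambda$ if $i \neq k$, and a root $e_l + e_4 - F_l$ with $l \neq k$ if $i = k$.
\end{proof}

\begin{theorem}\label{classification}
The toric system of a strong set which is not sporadic is a strong augmentation. The toric system of a sporadic set is not a weak augmentation.
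\end{theorem}

\begin{proof}
We prove the first claim by induction on $n$. For $n \leq 4$ there is nothing to show. Let $n \geq 5$, so that $X$ contains a $(-1)$-curve. If $a_n \geq -2$, then Lemmas \ref{firstkind} and \ref{blowdown} reduce $\cA$ to a strong system of length $n - 1$ with all squares $\geq -2$. This system is not sporadic, so the induction hypothesis applies.

Let $a_n \leq -3$. By Theorem \ref{primitive}, after reordering, some $A_i = E$ with $i < n$ is a $(-1)$-curve. It suffices to show that the blow-down $\cA'$ is not sporadic. Suppose it is, and choose the sign so that its squares are (\ref{sporadicsquares}). Each of the two members of $\cA'$ between which $E$ is inserted is the last one or has square $\geq -1$. So $E$ is inserted between the last and the first member, and $E = A_1$. This means that $\cL$ arises from the sporadic set by adjoining $e_{t+1} = E$. Pullbacks of effective roots are effective, so $\cL$ is sporadic, a contradiction.

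For the second claim, consider the class of all shifts of toric systems of sporadic sets. As $1 - t \leq -3$, it is closed under transpositions. By Lemma \ref{reducible}, a member which is a $(-1)$-curve is some $e_j$ with $j \geq 5$, and its contraction leaves a sporadic set. So undoing augmentations, shifts and transpositions never leads out of this class, and never leads to $\PP^2$ or a Hirzebruch surface.
\end{proof}

\begin{theorem}\label{sporadicstructure}
\begin{enumerate}[(i)]
\item A surface $X_0$ which carries a sporadic set $\cL_0$ with $t = 4$ is a weak del Pezzo surface of degree $2$.
\item Up to sign and translation, the sporadic sets with $t > 4$ are precisely the sets obtained from such an $\cL_0$ of type {\rm (H1)} by applying Lemma \ref{blowup} to $t - 4$ points.
\item Over every algebraically closed field, both the square and the star occur for every $t \geq 4$.
\end{enumerate}
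\end{theorem}

\begin{proof}
(i) We have $K^2 = 2$ and must exclude a curve $C$ with $K . C > 0$. Write $-K = M_1 + M_2$, where
\begin{align*}
M_1 &= \lambda_1 - (e_1 + e_2 - F_1), & M_2 &= \lambda_4 - (e_3 + e_4 - F_1) && \text{for the square,} \\
M_1 &= \lambda_4 - (e_1 + e_4 - F_1), & M_2 &= (F_3 - e_2) - (e_3 - \lambda_3) && \text{for the star.}
\end{align*}
These classes are effective by Lemma \ref{reducible}. For the star we also have $M_2 = \lambda_4 - (e_2 - \lambda_5) - (e_3 - \lambda_3)$. So $C$ is a component of $\lambda_1 = H_+ - F_1$ or of $\lambda_4 = H_- - F_1$. By Lemma \ref{thin} with $D = 0$, the curve $C$ has genus zero and $C . F_1 \leq 1$. Call $\{i, j\}$ an edge of colour $k$ if $e_i + e_j - F_k$ belongs to the configuration.

Suppose that $C$ is non-negative on all steps. Then $0 \leq C . e_i \leq C . F_k \leq C . H_\pm$ for all $i, k$. Since $\sum_i C . e_i - \sum_k C . F_k = K . C > 0$, all $C . e_i$ and all $C . F_k$ equal $1$. Hence $C = H_\pm - e_{[4]}$. Choose edges $\{i, j\}$ and $\{i, m\}$ of colours $k \neq l$ with $j \neq m$, and let $p$ be the fourth index. Then
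\[
e_i - e_p = C + (e_i + e_j - F_k) + (e_i + e_m - F_l) + (F_k + F_l - H_\pm)
\]
is effective, contradicting (\ref{numerics}).

So $C$ is thin. By Lemma \ref{thinlist}, $C = \lambda - e_J$ with $\vert J \vert \geq 2$, or $C = F_k - e_J$ with $\vert J \vert \geq 3$. In the first case, some $i \in J$ lies on an edge $\{i, m\}$ whose colour $k$ differs from that of $\lambda$. For $j \in J \setminus \{i\}$ we get $e_m - e_j \geq C + (e_i + e_m - F_k) + (F_k - \lambda)$, which is impossible. In the second case, $J$ cannot contain an edge of any colour $l$, as this would give $F_k - F_l \geq C$. So we have the star and $J = \{1, 2, 3\}$. Adding to $C$ the two roots $e_l - \lambda$ with $l \neq k$, we get $H_- - H_+ \geq C$, which is impossible as well.

(ii) Lemma \ref{blowup} clearly produces sporadic sets. Conversely, a sporadic set with $t > 4$ is not primitive, by Theorem \ref{primitive}. By Lemma \ref{reducible} and induction, $e_5, \dots, e_t$ are the total exceptional divisors of a morphism $X \to X_0$, and $X_0$ carries a sporadic set $\cL_0$ with $t = 4$. The centres are distinct points of $X_0$, because no $e_i - e_j$ is effective. They are not base points of any $B \in \cL_0$, because $h^0(B - e_j) = h^0(B) - 1$ by (\ref{numerics}).

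(iii) By (ii) we may take $t = 4$. On the del Pezzo surface of degree $6$, the classes $0, F_k, H_\pm$ are base point free and form a strong set, the three-block collection of \cite{KN}. So blowing up any four distinct points $x_1, \dots, x_4$ gives a strong set $\cL$ of type (H1). Identify the complement of the hexagon with the torus $z_1 z_2 z_3 = 1$, where $z_k$ defines the pencil $\vert F_k \vert$. For the square, choose $c \neq 0, 1$ and take
\[
x_1 = (1, 1, 1), \quad x_2 = (1, c^{-1}, c), \quad x_3 = (c, 1, c^{-1}), \quad x_4 = (c, c^{-1}, 1).
\]
For the star, take $x_4$ in the torus, and let $x_1, x_2, x_3$ be the points where the fibres of $z_1, z_2, z_3$ through $x_4$ meet $\lambda_1, \lambda_5, \lambda_3$, respectively.

In both cases the \emph{negatives} of the listed roots are classes of pairwise disjoint $(-2)$-curves. They are thin by Lemma \ref{thinlist}. By Lemma \ref{twist} (ii), the set $w(\cL)$ is strong, and in the coordinates transported by $w$ the listed roots themselves are effective.
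\end{proof}

\begin{corollary}\label{holds}
If $K^2 \geq 3$, or if $X$ has fewer than five $(-2)$-curves, then every strong toric system on $X$ is a strong augmentation. If $K^2 \geq 5$, then it becomes a standard augmentation after a reordering.
\end{corollary}

\begin{proof}
A sporadic set has $K^2 = 6 - t \leq 2$. Its five or six roots are pairwise orthogonal, hence linearly independent. On the weak del Pezzo surface $X_0$ they are sums of $(-2)$-curves, so at least five such curves occur. These lie in the base loci of $e_1, \dots, e_4$, and hence remain $(-2)$-curves on $X$. The last claim follows by induction from Theorem \ref{primitive} and Lemma \ref{blowdown}.
\end{proof}

\begin{example}\label{sharp}
Sporadic sets with $t = 4$ are primitive by Lemma \ref{reducible}. The other two degrees in Theorem \ref{primitive} occur as well.

For $K^2 = 3$, apply Lemma \ref{blowup} to $\{0, F_k, H_\pm\}$ and the three points $\lambda_{2i-1} \cap \lambda_{2i}$. The curves $\lambda_{2i-1} - e_i$ and $\lambda_{2i} - e_i$ generate a root system $3A_2$ of thin roots. After applying Lemma \ref{twist} (ii), the classes $e_i - \lambda_{2i-1}$ and $e_i - \lambda_{2i}$ are $(-2)$-curves. Every step is negative on one of them, so the new set is primitive.

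For $K^2 = 4$, start from $\{0, P, Q, P + Q\}$ on $\PP^1 \times \PP^1$ and blow up the four torus fixed points. In the same way we obtain a strong set $\{0, e_i, P, Q, P + Q\}$ for which
\[
e_1 + e_2 - P, \quad e_3 + e_4 - P, \quad e_1 + e_3 - Q, \quad e_2 + e_4 - Q
\]
are $(-2)$-curves. Each of the steps $e_i$, $P - e_i$, $Q - e_i$ is negative on one of them.

Now apply Lemma \ref{blowup} to this last set and a general point. The result has $K^2 = 3$ and $a_n = -3$, so all its transpositions are reorderings. Its only step which is a $(-1)$-curve is $e_5$, and the contraction of $e_5$ returns the primitive set. So it is a strong augmentation, but no transpositions and shifts on $X$ itself turn it into a standard augmentation. Already in degree $3$ it is therefore necessary to allow these operations on the intermediate surfaces, as the definition of \cite{EXZ1} does.
\end{example}

\begin{theorem}\label{twisttheorem}
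Every strong set is mapped by a product of spherical twists along $(-2)$-curves to a strong set whose toric system, after reordering, is a standard augmentation. In particular, all strong sets, including the sporadic ones, give full sequences.
\end{theorem}

\begin{proof}
Let $n \geq 5$. If $a_n \geq -1$, no twist is needed. Indeed, Lemma \ref{firstkind} allows us to blow down, the last member of the blow-down again has square $\geq -1$, and later reorderings lift by Lemma \ref{blowdown}.

Let $a_n \leq -2$. According as the type is (R), (P), (Q), (D), (H3), let $M$ be the effective class $F$, $H$, $P + Q$, $H_+$, $H_+$. By Lemmas \ref{thin}, \ref{thinlist} and \ref{ruled} (i), a curve $C$ with $M . C < 0$ is a thin $(-2)$-curve with $M . C = -1$. The twist of Lemma \ref{twist} (i) preserves the type and replaces $M$ by $M - C$. This lowers the product of $M$ with an ample class, so after finitely many twists $M$ is nef.

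Let $\cE$ be the set of classes $R \in M^\perp$ with $R^2 = K . R = -1$. In type (R) this is $\cV$. In the other types it consists of the $e_i$, together with $\lambda_1, \lambda_3$ in type (D) and $\lambda_1, \lambda_3, \lambda_5$ in type (H3). So all elements of $\cE$ are steps, and every maximal orthogonal subset of $\cE$ has at least $n - 4$ elements.

Any $R \in \cE$ has a component $E$ with $K . E < 0$. As $h^0(E) = 1$, Riemann--Roch gives $E^2 < 0$, so $E$ is a $(-1)$-curve. As $M$ is nef, $E$ lies in $\cE$. We reorder and contract $E$. On the blow-down, $M$ is still nef and the elements of $\cE \cap E^\perp$ are still steps. So we can continue until we reach a Hirzebruch surface, and all reorderings lift by Lemma \ref{blowdown}. Finally, standard augmentations are full by \cite[Proposition 5.5]{HP}.
\end{proof}

\section{Proof of Theorem \ref{primitive}}\label{proofsection}

Let $\cL$ be primitive. Then every step has a witness, and $a_n \leq -2$ by Lemma \ref{firstkind}. We go through the types of Proposition \ref{normalforms}. We say that a line $\lambda$ is a \emph{label} of $i$ if $e_i - \lambda$ is effective. In that case no class $\lambda - e_J$ with $J \neq \emptyset$ is effective, since otherwise $e_i - e_j$, for $j \in J$, would be represented by a nonzero effective divisor.

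\begin{lemma}
The set $\cL$ does not have type {\rm (P)}, {\rm (Q)} or {\rm (D)}. If it has type {\rm (H3)}, then $t = 2$.
\end{lemma}

\begin{proof}
In types (P) and (Q), choose $e_i$ with minimal product with an ample class. By Lemma \ref{thinlist}, a witness would be $e_i - e_J$ with $J \neq \emptyset$, which contradicts minimality.

In types (D) and (H3) we have $t \geq 2$. For adjacent lines $\lambda, \lambda'$ of $\Lambda$, the class $e_{[t]} - \lambda - \lambda'$ lies in $K + \cN$. By (\ref{adjoint}), different indices therefore cannot have adjacent labels. A witness for $e_i$ is a curve $e_i - \lambda$. A witness for this $\lambda$ must be a curve $e_j - \lambda'$ with $\lambda'$ adjacent to $\lambda$, and then $j = i$. So every index determines a pair of adjacent lines. The pairs of different indices are not adjacent to each other. They are also disjoint, because distinct curves $e_i - \lambda$ and $e_j - \lambda$ would have product $-1$. A chain of three lines has room for one such pair, and a hexagon for two.
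\end{proof}

\begin{lemma}
If $\cL$ has type {\rm (R)}, then $g = 2$ and $r = 4$, or, up to sign and translation, $\cL$ has type {\rm (H1)} or {\rm (H2)}.
\end{lemma}

\begin{proof}
We have $r \geq 1$ and $r + g \geq 6$. A thin root $\alpha$ with $F . \alpha = -1$ has the form $e_J - G - xF$ with $\vert J \vert = g + 2x + 2$. As $0, G \in \cL$, we have
\[
1 \geq -G . \alpha = \tfrac{1}{2}(g - 2 + \vert J \vert), \quad \text{that is,} \quad \vert J \vert \leq 4 - g.
\]

Suppose $g \geq 3$. Lemma \ref{ruled} (ii) for $R = e_i$ gives such a root with $i \in J$. So $g = 3$, $r \geq 3$, and for every $i$ the root $e_i - U$ is thin and effective, where $U = G - 2F$. Suppose that a half is short, with indices $k, l$, and take $i \neq k, l$. Then $e_i - U$ has product $1$ with $e_k + e_l - F$ and product $-1$ with $G$. This contradicts thinness, whichever half is short. So both halves are long, and $U = (G - F) - F$ is a step.

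Let $C$ be a witness for $U$ and put $f = F . C$. The values of $C$ on $0, F, G - F, G$ are $0, f, f - 1, 2f - 1$, so $f \in \{0, 1\}$. If $f = 1$, then thinness gives $C = U - e_J$ with $J \neq \emptyset$. This is impossible, because $e_j \geq U$ for all $j$. If $f = 0$, then $C = e_J - F$, and $\vert J \vert = 2$ by the genus condition. For $k \notin J$ we get
\[
K + G = e_{[r]} - F - U \geq C + (e_k - U),
\]
contradicting (\ref{adjoint}).

So $g \leq 2$. If both halves are short, then $r = 4$ and $g = 2$. If exactly one is short, then $g \geq 1$ by the condition on degrees, and we have (H1) or (H2). If both are long, then $g = 2$ and $r \geq 4$, and the description of $\cL$ is symmetric in $F$ and $F' = G - F$. The effective thin roots with $F . \alpha = -1$ have the form $e_i + e_j - F'$, because $F - F'$ is not effective. Let $\Gamma'$ be the graph on $[r]$ whose edges are the pairs with $e_i + e_j - F'$ effective, and define $\Gamma$ in the same way from $F$.

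Apply Lemma \ref{ruled} (ii) to $e_i$ and $F - e_i$, and likewise with $F'$. It shows that in either graph each vertex lies on some edge and is avoided by some edge. A graph without two disjoint edges is a star or a triangle, so $\Gamma$ has two disjoint edges. Since $K + G = e_{[r]} - F - F'$ is not effective, every edge of $\Gamma'$ meets both of them. Hence $r = 4$.
\end{proof}

\begin{lemma}
If $\cL$ has type {\rm (H2)}, then $t = 2$.
\end{lemma}

\begin{proof}
Suppose $t \geq 3$. By (\ref{adjoint}), the classes $e_{[t]} - F_2$ and $e_{[t]} - F_3$ are not effective. In particular, labels of different indices never add up to $F_2$ or $F_3$. The thin roots with $F_1 . \alpha = -1$ are
\[
e_i - \lambda_1, \quad e_i - \lambda_4, \quad F_1 - F_2, \quad F_1 - F_3.
\]
By Lemma \ref{ruled} (ii), every index has the label $\lambda_1$ or $\lambda_4$. By symmetry we may assume that $1$ and $2$ both have the label $\lambda_1$. By Lemma \ref{thinlist}, three possibilities remain for a witness $C$ for $\lambda_1$.

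If $C = e_j - \lambda_2$ or $C = e_j - \lambda_6$, then this label of $j$ and the label $\lambda_1$ of an index in $\{1, 2\} \setminus \{j\}$ add up to $F_3$ or $F_2$.

If $C = e_i + e_j - F_1$, take a third index $m$ with label $\lambda \in \{\lambda_1, \lambda_4\}$. Then $e_{[t]} - F_2 \geq C + (e_m - \lambda) + (F_1 + \lambda - F_2)$, and the last summand is a line.

If $C = F_k - F_1 - e_J$, we may assume $k = 2$ by reflecting the hexagon. Then $\lambda_1 - \lambda_5 = F_2 - F_1$ is effective. So $1$ and $2$ have the label $\lambda_5$, and $F_1 - F_2$ is not effective. Lemma \ref{ruled} (ii) for $R = \lambda_5$ now shows that some index has the label $\lambda_4$. But $\lambda_4 + \lambda_5 = F_3$. So all three cases are impossible.
\end{proof}

All cases which have survived so far, apart from (H1), have $a_n = -2$ and $K^2 = 4$. In type (H1) we have $t \geq 3$, and $t = 3$ gives $a_n = -2$ and $K^2 = 3$. The following proposition therefore completes the proof of Theorem \ref{primitive}.

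\begin{proposition}
If $\cL$ has type {\rm (H1)} with $t \geq 4$, then $t = 4$ and $\cL$ is sporadic.
\end{proposition}

\begin{proof}
Call $\{i, j\} \subset [t]$ an \emph{edge of colour $k$} if $e_i + e_j - F_k$ is effective. A priori an edge may have several colours. The classes $K + H_\mp = e_{[t]} - H_\pm$ are not effective. This gives the first two of the following rules, and the third is clear.
\begin{enumerate}[(a)]
\item Two edges of different colours meet.
\item If $i$ has a label of colour $k$, then every edge of colour $k$ contains $i$.
\item If $i \neq j$ have adjacent labels, then $\{i, j\}$ is an edge of the third colour.
\end{enumerate}
Fix any colour $k$. By Lemma \ref{thinlist}, the effective thin roots with $F_k . \alpha = -1$ correspond to the labels of colour $k$ and to the edges of colour $\neq k$. We apply Lemma \ref{ruled} (ii), with $F = F_k$, to $e_i$, to $F_k - e_i$ and to the lines orthogonal to $F_k$. This gives three more rules.
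\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item Every $i$ has a label of colour $k$ or lies on an edge of colour $\neq k$.
\item For every $i$, some $j \neq i$ has a label of colour $k$, or some edge of colour $\neq k$ avoids $i$.
\item If $\lambda$ has colour $l \neq k$, then there is an edge of colour $l$, or the neighbour of $\lambda$ of colour $k$ is a label.
\end{enumerate}

We first show that edges of all three colours exist. Suppose that there is none of colour $1$. By (f), all of $\lambda_2, \lambda_3, \lambda_5, \lambda_6$ are labels. By (c), $\lambda_2$ and $\lambda_3$ are labels of one and the same index $p$, and of no other. Likewise $\lambda_5$ and $\lambda_6$ are labels of a single index $q$. By (b), every edge contains $p$ and $q$. By (d) with $k = 2$, an index outside $\{p, q\}$ lies on an edge, so $p = q$. But now (e) fails for $i = p$ and $k = 2$. So all colours occur. Together with (b) and (d), this shows that every index lies on an edge.

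Assume that there are two disjoint edges, say $\{1, 2\}$ and $\{3, 4\}$. By (a) they have the same colour. The symmetries of the hexagon permute the colours arbitrarily, so we may take it to be $1$. By (b) there is no label of colour $1$. By (d) and (e), the edges of colours $2$ and $3$ together cover $[t]$ and have no common vertex. By (a), each of them joins $\{1, 2\}$ to $\{3, 4\}$. Hence $t = 4$, and two of these edges are disjoint. We may assume that they are $\{1, 3\}$ and $\{2, 4\}$, of colour $2$. An edge of colour $3$ meets all four edges found so far, so it is $\{1, 4\}$ or $\{2, 3\}$. After renumbering, we have the square.

Assume now that any two edges meet. As the edges cover at least four indices, they have a common vertex, which we call $4$. By (e), for each $k$ some $j_k \neq 4$ has a label $\mu_k$ of colour $k$. By (b), the only edge of colour $k$ is $\{j_k, 4\}$. Since the edges cover $[t]$, we have $t = 4$, and we may take $j_k = k$. By (c), the $\mu_k$ are pairwise non-adjacent. After rotating the hexagon by a half turn if necessary, they are $\lambda_1, \lambda_5, \lambda_3$. This is the star.
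\end{proof}

\end{document}
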